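\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\begin{document}

\begin{center}
{\large \bf Number of Oscillators Needed for\\
Contracting O(3,2) to Wigner's Particles}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Dirac's two-photon operators generate the $O(3,2)$ group, which can be contracted to the inhomogeneous Lorentz group. We determine which particles this contraction produces in Hilbert space. For an arbitrary sequence of irreducible positive-energy unitary representations, we give a necessary and sufficient condition for each of Wigner's particles to appear in the limit. We then count the oscillators needed, allowing every quadratic realization of $O(3,2)$ with energy bounded below. The minimum is four for a massless particle of finite helicity, six for a continuous-spin particle, and eight for a massive particle. Einstein's $E=mc^2$ with nonzero mass can thus be reached in this way from eight oscillators, and not from fewer.
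\end{abstract}

\section{Introduction}

In 1963, Dirac found that the ten quadratic forms of two harmonic oscillators generate the group $O(3,2)$~\cite{dir63}. The same operators later appeared in the theory of squeezed light and interferometers~\cite{yuen76,yurke86}. In 2019, Kim~\cite{kim19}, in part with Ba{\c s}kal and Noz~\cite{bkn19}, combined this observation with the In{\"o}n{\"u}-Wigner contraction~\cite{inonu53}, and argued that $E=mc^2$ follows from Heisenberg's commutation relations.

That contraction is performed on five-by-five matrices. The resulting translation generators satisfy $P_\mu P_\nu=0$, so they carry neither energy nor mass. A particle, according to Wigner's paper of 1939~\cite{wig39}, is an irreducible \emph{unitary} representation. We therefore ask which particles can be obtained from the states of the oscillators.

Parts of the answer are known. The positive-energy representations $D(E,s)$ of $O(3,2)$ are labeled by their lowest energy and spin. Let $\ep$ be the contraction parameter. In 1967, Evans obtained massive particles by keeping $\ep E$ and $s$ fixed~\cite{evans67}; see also Refs.~\cite{elg94,ena23}. In 1978, Flato and Fronsdal showed that two copies of Dirac's system give the massless representations of $O(3,2)$~\cite{ff78}, whose contraction was studied in Ref.~\cite{affs81}. A single copy is known to have a singular flat limit~\cite{gun00}. In 2026, Nguyen worked out the contraction of states and inner products for every fixed integer spin, both with $\ep E$ fixed~\cite{ngu1} and with $E$ fixed~\cite{ngu2}. In the second case, he found the helicities $-s,\ldots,s$ for $E>s+1$, and only $\pm s$ for $E=s+1$.

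Wigner's list also contains continuous-spin particles. In flat space, they are limits of massive particles with the product of mass and spin fixed~\cite{khan05}. Metsaev noted an analogous scaling for the flat limit of infinite-component fields in anti-de Sitter space~\cite{met25}.

These papers construct particular limits. In the present paper, we classify all the particle limits of the representations $D(E,s)$, with $E$ and $s$ depending on $\ep$ in any way and with no restriction on the choice of states. The particle content found in Refs.~\cite{evans67,ngu1,ngu2} is recovered as a special case. To our knowledge, the necessary and sufficient conditions of Theorem~\ref{main} and the thresholds six and eight of Theorem~\ref{count} are new. In particular, three copies of Dirac's system, whose representations are customarily called massive, never give a massive particle in the limit. They give continuous spin instead.

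In Sec.~\ref{osc}, we extend Dirac's system to many modes. In Sec.~\ref{four}, the general $D(E,s)$ is written in terms of four oscillator coordinates. In Sec.~\ref{wigner}, we list Wigner's particles and define the limit. The contraction is carried out in Sec.~\ref{contrac}, and the oscillators are counted in Sec.~\ref{number}.

\section{Dirac's Oscillator Pairs from Multimode Optics}\label{osc}

Let us take $N$ pairs of oscillators, with coordinates $x_{aj}$ and momenta $p_{aj}=-i\partial/\partial x_{aj}$, where $a=1,2$ and $j=1,\ldots,N$. With a dot for the sum over $j$, we write
\begin{equation}
A_{ab}=x_a\cdot x_b,\qquad C_{ab}=p_a\cdot p_b,\qquad
L_{ab}=\tfrac12(x_a\cdot p_b+p_b\cdot x_a).
\end{equation}
Dirac's generators, summed over the pairs, are
\begin{equation}\label{gen}
\begin{aligned}
J_1&=\tfrac12(A_{12}+C_{12}), & Q_3&=\tfrac12(A_{12}-C_{12}),\\
J_2&=\tfrac12(L_{12}-L_{21}), & K_3&=\tfrac12(L_{12}+L_{21}),\\
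J_3&=\tfrac14(A_{11}-A_{22}+C_{11}-C_{22}), & K_1&=\tfrac12(L_{22}-L_{11}),\\
Q_1&=\tfrac14(A_{22}-A_{11}+C_{11}-C_{22}), & Q_2&=\tfrac12(L_{11}+L_{22}),\\
S_0&=\tfrac14(\tr C+\tr A), & K_2&=\tfrac14(\tr C-\tr A).
\end{aligned}
\end{equation}
The $J_i$ generate rotations, under which $\mathbf K$ and $\mathbf Q$ are vectors and $S_0$ is a scalar. The other commutation relations are
\begin{equation}\label{lie}
\begin{gathered}
{}[K_i,K_j]=[Q_i,Q_j]=-i\epsilon_{ijk}J_k,\qquad [K_i,Q_j]=-i\delta_{ij}S_0,\\
[K_i,S_0]=-iQ_i,\qquad [Q_i,S_0]=iK_i .
\end{gathered}
\end{equation}
We have interchanged the names $K$ and $Q$ in the oscillator formulas of Ref.~\cite{kim19}, so that these signs hold.

All representations below are those of the simply connected group $\mathcal G$ with this Lie algebra. The nontrivial irreducible unitary representations with $S_0\geq0$ are the $D(E,s)$, where $E$ is the lowest eigenvalue of $S_0$ and $s$ is the spin of the lowest level. They are of three kinds~\cite{evans67}. To each we attach a set $H$, which will turn out to list its helicities.
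\begin{itemize}
\item The \emph{singletons} are $D(\frac12,0)$ and $D(1,\frac12)$. Here $H$ is empty.
\item The \emph{short} representations are $D(s+1,s)$ with $s\geq1$. Here $H=\{-s,s\}$.
\item The \emph{long} representations have $E>s+\frac12$ if $s\leq\frac12$, and $E>s+1$ if $s\geq1$. Here $H=\{-s,-s+1,\ldots,s\}$.
\end{itemize}
The Fock space of $N$ pairs is a direct sum of the representations in Table~\ref{fock}, with multiplicities. This is the $Sp(4,\R)\times O(N)$ case of the theorem of Kashiwara and Vergne~\cite{kv78}.

\begin{table}[ht]
\caption{Representations contained in the Fock space of $N$ pairs. The spin $s$ takes all the values $0,\frac12,1,\ldots$}\label{fock}
\begin{center}
\begin{tabular}{cl}
\hline\hline
$N$ & Representations\\
\hline
1 & $D(1/2,0)$, \ $D(1,1/2)$\\
2 & $D(s+1,s)$, \ $D(2,0)$\\
3 & $D(s+3/2,s)$, \ $D(s+5/2,s)$\\
$\geq4$ & $D(s+N/2+l,s)$, \ $l=0,1,2,\ldots$\\
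\hline\hline
\end{tabular}
\end{center}
\end{table}

The two Casimir operators, and their values on $D(E,s)$, are
\begin{equation}\label{cas}
\begin{aligned}
I_2&=S_0^2+\mathbf J^2-\mathbf K^2-\mathbf Q^2+2=\alpha+\beta,\\
I_4&=(S_0\mathbf J+\mathbf K\times\mathbf Q)^2-(\mathbf J\cdot\mathbf Q)^2-(\mathbf J\cdot\mathbf K)^2=\alpha\beta,
\end{aligned}
\end{equation}
where $\alpha=(E-1)(E-2)$ and $\beta=s(s+1)$.

We lose nothing by considering only copies of Dirac's pair. The following statement is an oscillator form of a special case of Satake's classification~\cite{satake65}. We include a direct proof.

\begin{lemma}\label{pairs}
Suppose ten Hermitian quadratic forms in the canonical operators of $d$ modes satisfy the $O(3,2)$ commutation relations, with $S_0$ bounded below. After a linear canonical transformation, they are given by Eq.~(\ref{gen}) for some $N$ with $0\leq 2N\leq d$, and the other modes do not appear.
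\end{lemma}

\begin{proof}
The generators act by commutators on the complex span of the $2d$ canonical operators. They are Hermitian for the nondegenerate form $(\xi,\eta)=[\xi^\dagger,\eta]$. As in every finite-dimensional representation, $S_0$ is diagonalizable with eigenvalues in $\frac12\mathbb Z$. Its eigenspaces are mutually orthogonal.

Since $S_0$ is bounded below on displaced vacuum states, its Hessian $[\xi^\dagger,[S_0,\xi]]$ is nonnegative. The form is therefore positive definite on eigenspaces with positive eigenvalue, and negative definite on those with negative eigenvalue.

Let $\xi$ belong to the largest eigenvalue $\lambda$, and suppose $\lambda>0$. The operator $R=K_3-iQ_3$ lowers $S_0$ by one, and $[R,R^\dagger]=2S_0$. Hence
\[
(R\xi,R\xi)=-2\lambda(\xi,\xi),\qquad (R^2\xi,R^2\xi)=4\lambda(2\lambda-1)(\xi,\xi).
\]
The first equation excludes $\lambda>1$, and the second excludes $\lambda=1$. Thus only the trivial representation and the four-dimensional spinor occur.

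The real span of the canonical operators is then the symplectic direct sum of a trivial part and $\R^4\otimes\R^N$. The spinor has only one invariant bilinear form up to scale, namely the commutator $\omega$ of one Dirac pair. The commutator on $\R^4\otimes\R^N$ is therefore $\omega\otimes\gamma$ with $\gamma$ symmetric, and the signs found above make $\gamma$ positive. An orthonormal basis for $\gamma$ gives $N$ Dirac pairs. The generators now agree with Eq.~(\ref{gen}) up to constants, which vanish because every generator is a commutator.
\end{proof}

\section{Four-oscillator Form of the O(3,2) Representations}\label{four}

For $N=2$, the coordinates form a two-by-two matrix $x$. Let
\begin{equation}
M=\det x,\qquad \tilde x_1=(x_{22},-x_{21}),\qquad \tilde x_2=(-x_{12},x_{11}),\qquad y_a=\tilde x_a/M .
\end{equation}
Then $\tilde x_a=\nabla_aM$, where $\nabla_a=\partial/\partial x_a$. Also $\nabla_a\cdot\nabla_bM=0$ and $y_a\cdot x_b=\delta_{ab}$. The matrix $\tilde A_{ab}=\tilde x_a\cdot\tilde x_b$ has the elements
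\begin{equation}\label{tilde}
\tilde A_{11}=A_{22},\qquad \tilde A_{22}=A_{11},\qquad \tilde A_{12}=-A_{12}.
\end{equation}
The operator
\begin{equation}
\hat h=\tfrac12(\tilde x_1\cdot p_2-\tilde x_2\cdot p_1)
=-\tfrac12\sum_a(x_{a1}p_{a2}-x_{a2}p_{a1})
\end{equation}
rotates the two pairs into each other. It commutes with $M$ and with the ten generators. Its eigenspace $\hat h=h$ carries $D(|h|+1,|h|)$ for $h\neq0$, and $D(1,0)\oplus D(2,0)$ for $h=0$~\cite{ff78,kv78}. This accounts for all the short representations.

The long ones can be written in the same coordinates if we add a potential. Let $\kappa=E-s-1$, and let $V_s$ be the space of homogeneous polynomials of degree $2s$ in $z=(z_1,z_2)$. On $V_s$ we define
\begin{equation}\label{B}
B_{ij}=\kappa(\kappa-1)\delta_{ij}+\kappa(z_i\partial_{z_j}+z_j\partial_{z_i})+(z\cdot z)\,\partial_{z_i}\partial_{z_j}.
\end{equation}
Put $e_h=(z_1+iz_2)^{s+h}(z_1-iz_2)^{s-h}$ and $B_\pm=B_{11}-B_{22}\pm2iB_{12}$. Differentiation gives
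\begin{equation}
\begin{aligned}
\tfrac12(B_{11}+B_{22})\,e_h&=(I_2-2h^2)\,e_h,\\
B_+e_h&=4(s-h)(E-h-2)\,e_{h+1},\\
B_-e_{h+1}&=4(s+h+1)(E+h-1)\,e_h .
\end{aligned}
\end{equation}
The $B_{ij}$ are Hermitian if the $e_h$ are taken to be orthogonal, with
\begin{equation}\label{norm}
\|e_{-s}\|=1,\qquad
\frac{\|e_{h+1}\|^2}{\|e_h\|^2}=\frac{(s+h+1)(E+h-1)}{(s-h)(E-h-2)} .
\end{equation}
For $s=\frac12$, the ratio is understood to be $1$. The ratios are positive for every long representation.

Let $\hat e_h$ be the normalized basis. In this basis, $B'_{ij}=B_{ij}-I_2\delta_{ij}$ is tridiagonal. Its diagonal elements are $-2h^2\delta_{ij}$, and those connecting $h$ and $h+1$ have modulus $b_h$, where
\begin{equation}\label{bh}
b_h^2=\left[(s+\tfrac12)^2-(h+\tfrac12)^2\right]\left[(E-\tfrac32)^2-(h+\tfrac12)^2\right]
\leq(2s+1)^2E^2 .
\end{equation}
The same matrix elements occur in Metsaev's light-cone description of anti-de Sitter fields~\cite{met22,met25}. The next lemma is a version of the known $L^2$ models of lowest-weight representations~\cite{gk77}. We derive the form needed here.

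\begin{lemma}\label{model}
A long representation $D(E,s)$ acts on the Hilbert space
\[
\mathcal H=\Big\{\sum_{h=-s}^sF_h(x)\,\hat e_h:\ F_h\in L^2(\{M>0\},d^4x),\ \hat hF_h=hF_h\Big\}.
\]
Its generators are those of Eq.~(\ref{gen}) for $N=2$, with $A$ and $L$ unchanged and
\begin{equation}\label{pot}
C_{ab}=p_a\cdot p_b+y_{ai}y_{bj}B_{ij}.
\end{equation}
Smooth elements of $\mathcal H$ with compact support in $M>0$ are smooth vectors of the representation, and the generators act on them by these formulas.
\end{lemma}

\begin{proof}
Let $q$ be a symmetric two-by-two matrix and $\zeta=(\zeta_1,\zeta_2)$. Let $\mathcal M$ consist of the functions $f(q,\zeta)$ equal to $e^{-\tr q/2}$ times a polynomial homogeneous of degree $2s$ in $\zeta$. Write $\partial_{ab}=\frac12(1+\delta_{ab})\partial/\partial q_{ab}$ and $\partial_a=\partial/\partial\zeta_a$. For real $\nu$, with repeated indices summed, define
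\begin{equation}\label{nu}
\begin{aligned}
A^\nu_{ab}&=q_{ab},\qquad
L^\nu_{ab}=-i\left(2q_{ac}\partial_{bc}+\zeta_a\partial_b+\tfrac{\nu}{2}\delta_{ab}\right),\\
C^\nu_{ab}&=-4q_{cd}\partial_{ac}\partial_{bd}-2\nu\partial_{ab}-2\zeta_c(\partial_{ac}\partial_b+\partial_{bc}\partial_a).
\end{aligned}
\end{equation}
For $N$ pairs and $z\in\mathbb C^N$, put $g=f(xx^T,xz)$. By the chain rule, $A$, $L$ and $C$ act on $g$ as $A^N$, $L^N$ and $C^N_{ab}-(z\cdot z)\partial_a\partial_b$ act on $f$.

First take $N\geq4$ and $z=(1,i,0,\ldots,0)$. Then $z\cdot z=0$, and the values of $(xx^T,xz)$ contain an open set. Hence Eq.~(\ref{nu}) satisfies the $O(3,2)$ commutation relations for $\nu=N$. The functions whose polynomial factor is independent of $q$ are annihilated by the lowering operators, have spin $s$, and have $S_0=s+\nu/2$. These statements are polynomial in $\nu$, so they hold for all $\nu$. The raising operators multiply by the elements of $q$, up to terms which do not raise the degree in $q$. The lowest level therefore generates $\mathcal M$. We choose $\nu=2\kappa+2$, so that its energy is $E$.

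Next take $N=2$ with $z$ variable, and define the injective map
\[
\Phi f=M^\kappa g=M^\kappa f(xx^T,xz),\qquad M>0 .
\]
Since $\kappa>-\frac12$, this function is square integrable. It is invariant under a simultaneous rotation of $x_1$, $x_2$ and $z$, which is the condition $\hat hF_h=hF_h$. Thus $\Phi f\in\mathcal H$.

The map $\Phi$ carries $A^\nu$ into $A$. It carries $L^\nu$ into $L$, because $x_a\cdot\nabla_bM^\kappa=\kappa\delta_{ab}M^\kappa$. For $C$, we have
\begin{align*}
C^\nu_{ab}f&=p_a\cdot p_b\,g+(z\cdot z)\partial_a\partial_bf-4\kappa\,\partial_{ab}f,
\qquad \partial_af=y_a\cdot\nabla_z g,\\
4\partial_{ab}f&=(y_a\cdot\nabla_b+y_b\cdot\nabla_a)g-(y_a\cdot z)\partial_bf-(y_b\cdot z)\partial_af,\\
M^{-\kappa}p_a\cdot p_b\,M^\kappa g&=p_a\cdot p_b\,g-\kappa(y_a\cdot\nabla_b+y_b\cdot\nabla_a)g-\kappa(\kappa-1)\,y_a\cdot y_b\,g .
\end{align*}
Together, these give Eq.~(\ref{pot}).

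For large $\kappa$, integration by parts has no boundary term at $M=0$. Hence $\langle\Phi Xf,\Phi f'\rangle=\langle\Phi f,\Phi Xf'\rangle$ for each generator $X$. By Eq.~(\ref{norm}), both sides are analytic in $\kappa$ throughout the long range, so the equality holds there too. Thus $\Phi\mathcal M$ is a unitary module generated by its lowest level, and its completion is $D(E,s)$.

To see that this completion is all of $\mathcal H$, let $F\in\mathcal H$ be orthogonal to $\Phi\mathcal M$. For each monomial $r(\zeta)$ of degree $2s$, the function
\[
M^\kappa e^{-\tr xx^T/2}\,\langle F(x),r(xz)\rangle_{V_s}
\]
depends only on $q=xx^T$. It defines a measure in $q$ which has an exponential moment and whose polynomial moments all vanish. It is therefore zero. The $r(xz)$ span $V_s$ when $M>0$, so $F=0$.

Finally, let $F$ be smooth with compact support. Integration by parts against the eigenvectors of $S_0$ shows that $F$ lies in the domain of every power of $S_0$. Since $\mathbf J^2\leq S_0(S_0+1)$, Eq.~(\ref{cas}) bounds the sum of the squares of all generators by a quadratic polynomial in $S_0$, with which it commutes. By Nelson's criterion~\cite{nelson59}, $F$ is a smooth vector. Another integration by parts identifies the action of each generator on $F$.
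\end{proof}

The Casimir operators alone will not decide which particles appear. We need two more operators:
\begin{equation}
\begin{aligned}
\Delta&=(S_0-K_2)^2-(J_3-Q_1)^2-(J_1+Q_3)^2,\\
Z&=(S_0-K_2)J_2-(J_3-Q_1)K_3-(J_1+Q_3)K_1 .
\end{aligned}
\end{equation}
By Eq.~(\ref{gen}), $\Delta=\det A$ and $2Z=A_{22}L_{12}-A_{11}L_{21}+A_{12}(L_{11}-L_{22})$. For one pair, $\det A=0$. In four coordinates, we have $A_{22}x_1-A_{12}x_2=M\tilde x_1$ and $A_{11}x_2-A_{12}x_1=M\tilde x_2$, so that
\begin{equation}\label{ZM}
\Delta=M^2,\qquad Z=M\hat h .
\end{equation}
These formulas do not involve $C$, and thus hold in Lemma~\ref{model} as well. We conclude that
\begin{equation}\label{ident}
\begin{aligned}
\Delta&=0 &&\text{for singletons},\\
Z^2-s^2\Delta&=0 &&\text{for short representations},\\
\prod_{h\in H}(Z^2-h^2\Delta)&=0 &&\text{for long representations}.
\end{aligned}
\end{equation}

\section{Wigner's Representations of the Inhomogeneous Lorentz Group}\label{wigner}

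As $\ep\to0$, the commutation relations of the \emph{scaled generators} $\mathbf J,\mathbf K,\ep\mathbf Q,\ep S_0$ become those of the generators $\mathbf J,\mathbf K,\mathbf P,P_0$ of the inhomogeneous Lorentz group $\mathcal P=\R^4\rtimes SL(2,\mathbb C)$. Its invariants are $P_0^2-\mathbf P^2$ and $\mathbf W^2-W_0^2$, where
\[
W_0=\mathbf J\cdot\mathbf P,\qquad \mathbf W=P_0\mathbf J+\mathbf K\times\mathbf P .
\]
We denote their values by $m^2$ and $w$. As polynomials in the scaled generators,
\begin{equation}\label{limits}
\begin{aligned}
\ep^2I_2&\to P_0^2-\mathbf P^2, &\qquad \ep^2I_4&\to\mathbf W^2-W_0^2,\\
\ep^2\Delta&\to P_0^2-P_1^2-P_3^2, & \ep Z&\to W_2 ,
\end{aligned}
\end{equation}
in the sense that the coefficients converge.

By a \emph{particle} we mean an irreducible unitary representation of $\mathcal P$ in which translations act nontrivially. The particles with $P_0\geq0$ are the following~\cite{wig39}.
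\begin{itemize}
\item Massive particles $[m,s]$ have $m>0$ and $w=m^2s(s+1)$.
\item Continuous-spin particles $[\rho,\sigma]$ have $m=0$ and $w=\rho^2$ with $\rho>0$. The rotation by $2\pi$ acts as $\sigma=\pm1$.
\item Particles $[h]$ of helicity $h\in\frac12\mathbb Z$ have $m=w=0$ and $W_\mu=hP_\mu$.
\end{itemize}
In each of them, $P_0^2-P_1^2-P_3^2=m^2+P_2^2$ is an injective operator.

Let us now define the limit. We identify $\R^4$ with the real span of $Q_i$ and $S_0$, and map $\mathcal P$ into $\mathcal G$ by
\[
c_\ep(a,\Lambda)=e^{-i\ep a}\Lambda ,
\]
as is usual in the theory of contractions~\cite{mn72,dr85}. Let $T_n$ be unitary representations of $\mathcal G$, and let $\ep_n>0$ tend to zero. We call a unitary representation $U$ of $\mathcal P$ a \emph{limit} of $T_n$ if there are unit vectors $\psi_n$, and a cyclic unit vector $\psi$ of $U$, such that
\begin{equation}\label{def}
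\phi_n(g):=\langle\psi_n,T_n(c_{\ep_n}(g))\psi_n\rangle\ \longrightarrow\ \langle\psi,U(g)\psi\rangle
\end{equation}
uniformly on compact sets. A sequence may have several limits. Only one transition amplitude is required to converge, and the states are arbitrary. Our negative results therefore hold for any stronger notion of contraction.

The next lemma adapts standard facts on positive-definite functions~\cite{folland} to this setting. In it, a polynomial $Y$ is evaluated on the scaled generators in $T_n$, and on $\mathbf J,\mathbf K,P_\mu$ in $U$.

\begin{lemma}\label{transfer}
\begin{enumerate}
\item[(i)] A limit $U$ has a dense invariant space of smooth vectors $\chi$, for each of which there are smooth $\chi_n$ with $\langle\chi_n,Y\chi_n\rangle\to\langle\chi,Y\chi\rangle$ for all $Y$. In particular, if $Y_n=0$ in $T_n$, and the $Y_n$ have bounded degree and converge to $Y$, then $Y=0$ in $U$. If $S_0\geq0$ in each $T_n$, then $P_0\geq0$.
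\item[(ii)] An irreducible subrepresentation of a limit is a limit. An irreducible $U$ is a limit if every subsequence has a further subsequence of which it is a limit.
\item[(iii)] Let $\psi_n$ be smooth unit vectors with $\sup_n\|Y\psi_n\|<\infty$ for each $Y$. Then Eq.~(\ref{def}) holds along a subsequence for some $U$ and a smooth $\psi$, and $\langle\psi_n,Y\psi_n\rangle\to\langle\psi,Y\psi\rangle$.
\end{enumerate}
\end{lemma}

\begin{proof}
For small $a,b\in\R^4$, we can write $e^{-ia}e^{-ib}=e^{-iu(a,b)}\lambda(a,b)$, where $u\in\R^4$ and the Lorentz transformation $\lambda$ are analytic. Up to second-order terms, $u=a+b$ and $\lambda=1$. Thus $c_\ep(g)c_\ep(g')=c_\ep(g*_\ep g')$, with
\[
(a,\Lambda)*_\ep(b,\Lambda')=\left(\ep^{-1}u(\ep a,\ep\Lambda b),\ \lambda(\ep a,\ep\Lambda b)\Lambda\Lambda'\right).
\]
On compact sets, this product converges with all its derivatives to the product of $\mathcal P$. Also $c_\ep(g)^{-1}=c_\ep(g^{-1})$.

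(i) For $f\in C_c^\infty(\mathcal P)$, put
\[
\chi_n(f)=\int f(g)\,T_n(c_{\ep_n}(g))\psi_n\,dg,\qquad \chi(f)=\int f(g)\,U(g)\psi\,dg .
\]
The $\chi(f)$ form a dense invariant space of smooth vectors. For large $n$, $c_{\ep_n}$ is a local diffeomorphism on the support of $f$, so $\chi_n(f)$ is smooth. By Eq.~(\ref{def}),
\[
\langle\chi_n(f),\chi_n(f')\rangle=\iint\overline{f(g)}f'(g')\,\phi_n(g^{-1}*_{\ep_n}g')\,dg\,dg'\to\langle\chi(f),\chi(f')\rangle .
\]
After integration by parts, a scaled generator acts on $\chi_n(f)$ through a first-order differential operator on $f$. Its coefficients converge, with all derivatives, to those of the corresponding operator for $\mathcal P$. This proves the convergence for every $Y$. Applying it to $Y_n^\dagger Y_n$ and to $\ep_nS_0$ gives the other two statements.

(ii) The same double integral, with a group element inserted, gives Eq.~(\ref{def}) for the normalized $\chi(f)$. By density and a diagonal choice, every unit vector of $U$ can take the place of $\psi$. This proves the first statement. For the second, fix $\psi$ and a compact set. The infimum over $\psi_n$ of the uniform error in Eq.~(\ref{def}) tends to zero, since it does so along a further subsequence of every subsequence. A diagonal choice over compact sets completes the argument.

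(iii) Differentiating $g*_{\ep_n}g'$ in $g'$ at the identity gives ten vector fields which converge smoothly to a left-invariant frame on $\mathcal P$. Their products, applied to $\phi_n$, have the form $\langle\psi_n,T_n(c_{\ep_n}(g))Y\psi_n\rangle$ and are bounded. By the Arzel\`a-Ascoli theorem, a subsequence of $\phi_n$ converges with all derivatives on compact sets. The matrices $\phi_n(g_i^{-1}*_{\ep_n}g_j)$ are positive semidefinite, so the limit is a smooth positive-definite function. The Gelfand-Naimark-Segal construction supplies $U$ and a smooth cyclic vector $\psi$. The derivatives at the identity give the expectation values of the $Y$.
\end{proof}

\section{Contraction of O(3,2) to Wigner's Particles}\label{contrac}

\begin{theorem}\label{main}
Let $D_n=D(E_n,s_n)$ be any sequence of the representations listed in Sec.~\ref{osc}, with sets $H_n$, and let $\ep_n\to0$. Every particle which is a limit of $D_n$ has $P_0\geq0$. Moreover:
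\begin{enumerate}
\item[(a)] $[m,s]$ is a limit if and only if $\ep_nE_n\to m$, and $s_n=s$ for large $n$.
\item[(b)] $[\rho,\sigma]$ is a limit if and only if $\ep_nE_n\to0$ and $\ep_nE_ns_n\to\rho$, and, for large $n$, $E_n>s_n+1$ and $(-1)^{2s_n}=\sigma$.
\item[(c)] $[h]$ is a limit if and only if $\ep_nE_n\to0$ and $\ep_nE_ns_n\to0$, and $h\in H_n$ for large $n$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of necessity]
Let the particle $U$ be a limit. By Lemma~\ref{transfer}(i) and Eq.~(\ref{limits}), $P_0\geq0$, and the Casimir values obey
\begin{equation}\label{caslim}
\ep_n^2I_2\to m^2,\qquad \ep_n^2I_4\to w .
\end{equation}
The rotation by $2\pi$ acts in $D_n$ as $(-1)^{2s_n}$. By Eq.~(\ref{def}), this sign eventually equals its value in $U$.

Since $I_2=(E-\frac32)^2+(s+\frac12)^2-\frac12$, the sequence $\ep_nE_n$ is bounded. We also have $E_n>s_n$. On a subsequence with $s_n\to\infty$, the ratio $I_4/(E_ns_n)^2$ tends to one. There $\ep_nE_ns_n\to\sqrt w$, so that $\ep_nE_n\to0$ and $m=0$. On a subsequence with $s_n=s'$ constant, Eq.~(\ref{caslim}) gives $\ep_nE_n\to m$ and $w=m^2s'(s'+1)$.

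Every subsequence contains one of these two types. If $m>0$, this proves the conditions in (a). If $m=0$, it proves that $\ep_nE_n\to0$ and $\ep_nE_ns_n\to\sqrt w$.

We now use Eq.~(\ref{ident}). A subsequence of singletons would give $m^2+P_2^2=0$ in $U$, which is impossible. A subsequence of short representations with $s_n\to\infty$ would give the same equation, from
\[
\ep_n^2\Delta-(\ep_nZ)^2/s_n^2=0 .
\]
If $m=0$ and $w>0$, then $s_n\to\infty$, so $D_n$ must eventually be long. This proves the conditions in (b).

Finally, let $U=[h]$, and suppose $h\notin H_n$ along a subsequence. For large $n$, $h-s_n$ is an integer. The long members of this subsequence thus have $s_n<|h|$, and we have just seen that the short members have bounded spin. We may therefore assume that $s_n$ and $H_n=H$ are constant. Since $W_2=hP_2$, the limit of Eq.~(\ref{ident}) gives
\[
\prod_{h'\in H}\left[(h^2-h'^2)P_2^2\right]=0 .
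\]
The set $H$ is symmetric and $P_2^2$ is injective. Hence $h\in H$, a contradiction.
\end{proof}

\begin{proof}[Proof of sufficiency]
By Lemma~\ref{transfer}(ii), it is enough to find the particle inside a limit of some subsequence. In all three cases, Eq.~(\ref{caslim}) holds with the values of the desired particle, and $\ep_n(2s_n+1)E_n$ is bounded.

We fix $h$ belonging to $H_n$ for large $n$. We take $h=s$ in (a), $h=0$ or $\frac12$ according to $\sigma$ in (b), and the given $h$ in (c). For long $D_n$, we use Lemma~\ref{model} and put $\mu_n=\ep_n^2I_2$. Short $D_n$ can occur for large $n$ only in (c). For these we use the subspace $\hat h=h$ of the Fock space of two pairs, with $\mu_n=0$, $B'=0$ and $\hat e_h=1$. In all cases, $\mu_n\to m^2$.

Choose a normalized smooth function $\varphi(x)$ with compact support in $M>m$ and with $\hat h\varphi=h\varphi$. It exists because the rotations generated by $\hat h$ act freely on this region. On its support, the functions
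\begin{equation}
k(M)=\sqrt{1-\mu_n/M^2}
\end{equation}
are real for large $n$ and converge with all derivatives. Let $\theta(M)$ be a primitive of $k$. Writing $\ep=\ep_n$, we define the unit vectors
\begin{equation}\label{state}
\psi_n(x)=\ep\,\left(e^{i\theta(M)/\ep}\varphi\right)(\sqrt\ep\,x)\ \hat e_h .
\end{equation}

When we move an operator past this dilation and phase so that it acts on $\varphi\,\hat e_h$, $x_a$ becomes $x_a/\sqrt\ep$, and $p_a$ becomes $\sqrt\ep\,p_a+k\tilde x_a/\sqrt\ep$. Therefore
\begin{equation}\label{conj}
\begin{aligned}
A_{ab}&\to A_{ab}/\ep,\qquad L_{ab}\to L_{ab}+\delta_{ab}\,kM/\ep,\\
C_{ab}&\to\tilde A_{ab}/\ep+(k\tilde x_a\cdot p_b+p_a\cdot k\tilde x_b)
+\ep\left(p_a\cdot p_b+y_{ai}y_{bj}B'_{ij}\right).
\end{aligned}
\end{equation}
In the last line, the kinetic term contributes $k^2\tilde A_{ab}/\ep$, and the part $I_2\delta_{ij}$ of the potential contributes $(\mu_n/M^2)\tilde A_{ab}/\ep$. We chose $k$ so that their sum is $\tilde A_{ab}/\ep$.

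By Eqs.~(\ref{gen}) and (\ref{tilde}), all the terms in $1/\ep$ cancel from the six Lorentz generators. The other four scaled generators have the leading terms
\begin{equation}\label{mom}
\ep S_0\to\tfrac12(A_{11}+A_{22}),\qquad
\ep\mathbf Q\to\left(\tfrac12(A_{22}-A_{11}),\ \sqrt{M^2-m^2},\ A_{12}\right).
\end{equation}
Einstein's relation $P_0^2-\mathbf P^2=m^2$ is here the identity $\det A=M^2$.

A product of $r$ scaled generators reaches only the components $\hat e_{h'}$ with $|h'-h|\leq r$. On these, $\ep B'$ is bounded uniformly in $n$, by Eq.~(\ref{bh}). All other coefficients are bounded, with their derivatives, on the support of $\varphi$. Thus $\|Y\psi_n\|$ is bounded for every $Y$, and Lemma~\ref{transfer}(iii) gives a limit $(U,\psi)$ of a subsequence.

By Lemma~\ref{transfer}(i), $U$ has $P_0\geq0$ and the required values of $m^2$ and $w$. The rotation by $2\pi$ acts as $(-1)^{2h}$. Furthermore,
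\[
\langle\psi,P_0\psi\rangle=\tfrac12\int(A_{11}+A_{22})|\varphi|^2\,d^4x>0 .
\]
Hence $\psi$ has a nonzero component in $U'$, the orthogonal complement of the translation-invariant vectors. We decompose $U'$ into a direct integral of particles~\cite{folland}.

In cases (a) and (b), only one particle has these invariants and this sign. Thus $U'$ is a multiple of it.

In case (c), $U'$ is a direct sum of multiples of particles $[h']$. By Eqs.~(\ref{ZM}) and (\ref{conj}),
\[
\|(\ep Z-h\,\ep Q_2)\psi_n\|=|h|\,\left\|\left[(1-k)M-\tfrac{\ep}{2}(L_{11}+L_{22})\right]\varphi\right\|\to0,
\]
because $k\to1$. Thus $(W_2-hP_2)\psi=0$. On $[h']$, this operator is $(h'-h)P_2$, which is injective unless $h'=h$. The nonzero component of $\psi$ in $U'$ therefore lies in a multiple of $[h]$.
\end{proof}

As an example, take $D(s_n+\tau,s_n)$ with $\tau\geq1$ fixed, integer $s_n$, and $\ep_ns_n^2\to\rho>0$. The limits of both Casimir operators are independent of $\tau$. Yet every $\tau>1$ gives a continuous-spin particle, while $\tau=1$ gives no particle at all.

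\section{Number of Oscillators Needed for $E=mc^2$}\label{number}

Let us say that a particle is \emph{obtainable from $d$ oscillators} if it is a limit of a sequence of quadratic realizations of $O(3,2)$ on $d$ modes, each with $S_0$ bounded below. The realization may change with $n$. The states need not be Gaussian, nor lie in a single irreducible component.

\begin{theorem}\label{count}
The particles obtainable from $d$ oscillators are exactly those in Table~\ref{result}.
\end{theorem}

\begin{table}[ht]
\caption{Particles obtainable from $d$ oscillators. Particles with negative energy or space-like momentum never occur.}\label{result}
\begin{center}
\begin{tabular}{cccc}
\hline\hline
Oscillators & Finite helicity & Continuous spin & Massive\\
\hline
$d\leq3$ & none & none & none\\
$d=4,5$ & all & none & none\\
$d=6,7$ & all & all & none\\
$d\geq8$ & all & all & all\\
\hline\hline
\end{tabular}
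\end{center}
\end{table}

\begin{proof}
Suppose a particle is obtainable. By Lemma~\ref{pairs}, after passing to a subsequence, we are dealing with a fixed number $N\leq d/2$ of Dirac pairs. Since $S_0\geq0$, the particle has $P_0\geq0$. We apply Lemma~\ref{transfer}(i) to identities valid on the whole Fock space.

For $N\leq1$, we have $\Delta=0$. This gives $m^2+P_2^2=0$, so there is no particle.

For $N=2$, Eq.~(\ref{cas}) gives $I_2=2\hat h^2$ and $I_4=\hat h^2(\hat h^2-1)$. By Eq.~(\ref{ZM}),
\begin{equation}
I_2\,\Delta=2Z^2,\qquad I_4\,\Delta^2=Z^2(Z^2-\Delta).
\end{equation}
We multiply these equations by $\ep^4$ and $\ep^6$ respectively. Their right sides then tend to zero, and we obtain $m^2(m^2+P_2^2)=0$ and $w(m^2+P_2^2)^2=0$. Hence $m=w=0$.

For $N=3$, Table~\ref{fock} contains two series. Put $t=s+\frac14$ for $E=s+\frac32$, and $t=s+\frac34$ for $E=s+\frac52$. In both series, $(\alpha-\beta)^2=t^2$ and $\alpha+\beta=2t^2-\frac38$. Therefore
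\begin{equation}
I_2^2=4I_4+\tfrac12I_2+\tfrac3{16}.
\end{equation}
Multiplying by $\ep^4$, we obtain $m^4=0$. This proves every entry ``none.''

For the entries ``all,'' we apply Theorem~\ref{main} to components listed in Table~\ref{fock}, leaving any additional modes idle.
\begin{itemize}
\item Two pairs contain $D(|h|+1,|h|)$, which gives $[h]$.
\item Three pairs contain $D(s_n+\frac32,s_n)$. Choosing $s_n$ within one unit of $\sqrt{\rho/\ep_n}$, with $(-1)^{2s_n}=\sigma$, gives $[\rho,\sigma]$.
\item Four pairs contain $D(s+2+l_n,s)$. Choosing $l_n=\lfloor m/\ep_n\rfloor$ gives $[m,s]$.\qedhere
\end{itemize}
\end{proof}

For two pairs, the construction has a simple optical meaning. With $k=1$ and $\theta=M$, the map in Eq.~(\ref{state}) is an equal squeeze of four modes, followed by the Gaussian gate $\exp[i(x_{11}x_{22}-x_{12}x_{21})]$. The limiting momenta are then the familiar bilinear forms of the massless ladder representations~\cite{mt69}.

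We have not classified the limits with zero four-momentum, which are representations of the homogeneous Lorentz group. For particles, the answer is complete. Two oscillators supply the Lie algebra of $O(3,2)$, as stressed in Ref.~\cite{kim19}, but none of Wigner's particles. Eight oscillators supply every positive-energy particle, and no smaller number supplies a rest mass.

\end{document}
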